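\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\eps{\varepsilon}

\title[Surface measures in Hilbert spaces]{A short construction of surface measures for non Gaussian measures in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Da Prato, Lunardi and Tubaro on the existence of surface measures on the level sets of a Sobolev function in a Hilbert space. One integration by parts, applied to an explicit sequence of smooth functions, shows that the normalized restrictions of the reference measure to the layers between two level sets are uniformly tight. The surface measures are their weak limits. Traces and the divergence formula on sublevel sets follow without any use of capacities.
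\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a non degenerate Borel probability measure $\nu$ on a real, separable, infinite dimensional Hilbert space $(X,\langle\cdot,\cdot\rangle,\|\cdot\|)$, and a Borel function $g:X\to\R$. For $\varphi\in L^1(X,\nu)$ put
$$F_\varphi(r):=\int_{\{g\le r\}}\varphi\,d\nu,\qquad r\in\R .$$
Under two hypotheses recalled below, Da Prato, Lunardi and Tubaro proved in \cite[Thm.~3.3]{DLT18} that for \emph{every} level $r$ there is a Borel measure $\sigma^g_r$ such that
\begin{equation}\label{goal}
F_\varphi'(r)=\int_X\varphi\,d\sigma_r^g
\end{equation}
for all bounded continuous $\varphi$. The existence of the derivative is part of the assertion. The purpose of this note is to give a simpler proof of their theorem.

The idea of defining surface measures by \eqref{goal} is due to Airault and Malliavin \cite{AM}, in the Wiener space. It was developed for Gaussian measures in \cite{DLT14,BDT,BTZ}, and for differentiable measures by Pugachev \cite{Pu98,Pu08} and by Bogachev and Malofeev \cite{BM}. Other constructions start from finite dimensional Hausdorff measures \cite{FP} or from functions of bounded variation \cite{FH}; a recent account of the literature is in \cite{WYZ}.

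We keep the assumptions of \cite{DLT18}. Let $C_b(X)$ be the space of bounded continuous real functions on $X$, and let $C^1_b(X)$ consist of those having a bounded continuous Fr\'echet gradient.

\begin{Hypothesis}\label{h1}
An operator $R\in\mathcal L(X)$ is given such that, for each $p\in(1,\infty)$, the operator $R\nabla:C^1_b(X)\subset L^p(X,\nu)\to L^p(X,\nu;X)$ is closable.
\end{Hypothesis}

The closure is called $M_p$. Its domain $W^{1,p}(X,\nu)$ is normed by $\|f\|_{W^{1,p}}=\|f\|_{L^p}+\|M_pf\|_{L^p}$. With $p'=p/(p-1)$, the adjoint $M_p^*:D(M_p^*)\subset L^{p'}(X,\nu;X)\to L^{p'}(X,\nu)$ is defined by
\begin{equation}\label{dual}
\int_X\langle M_pf,V\rangle\,d\nu=\int_X f\,M_p^*V\,d\nu,\qquad f\in W^{1,p}(X,\nu),\ V\in D(M_p^*).
\end{equation}
If $q<p$, then $M_q$ extends $M_p$ and hence $M_p^*$ extends $M_q^*$. So we may write just $M$ and $M^*$.

\begin{Hypothesis}\label{h2}
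For each $p\in(1,\infty)$ we have $g\in W^{1,p}(X,\nu)$ and $\Psi:=Mg/\|Mg\|^2\in D(M_p^*)$.
\end{Hypothesis}

It is understood here that $Mg\neq0$ a.e., so that $\langle Mg,\Psi\rangle=1$ a.e.

The difference quotients of $F_\varphi$ are integrals with respect to the \emph{layer measures} $m_{a,b}$, $a<b$:
\begin{equation}\label{layer}
m_{a,b}:=\frac{\mathbf 1_{\{a<g\le b\}}}{b-a}\,\nu,\qquad\qquad \frac{F_\varphi(b)-F_\varphi(a)}{b-a}=\int_X\varphi\,dm_{a,b}.
\end{equation}
For $\varphi\in C^1_b(X)$ they converge as $a,b\to r$, by a classical integration by parts. Since $X$ is not locally compact, the difficulty is to show that the limit is given by a measure, and that convergence persists on $C_b(X)$.

In \cite{DLT18} the convergence is first extended to uniformly continuous $\varphi$, by means of the Disintegration Theorem and of the Lasry--Lions approximation \cite{LL}. The proof then appeals to a completeness theorem \cite[Cor.~8.6.3]{Bo}: if the integrals of all bounded Lipschitz functions converge along a sequence of finite nonnegative measures on $X$, then the sequence has a weak limit. The compactness needed for the construction is contained in that theorem.

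We use none of these three results. The same integration by parts gives the bound
$$\Big|\int_X\varphi\,dm_{a,b}\Big|\le\int_X\big|\varphi\,M^*\Psi-\langle R\nabla\varphi,\Psi\rangle\big|\,d\nu,\qquad\varphi\in C^1_b(X),$$
whose right hand side does not depend on $a,b$. We insert in it $\varphi(x)=1-\exp(-\|A_nx\|^2)$, where $A_n$ divides the first $n$ coordinates by $n$ and leaves the others unchanged. The right hand side tends to $0$ by dominated convergence, and this says that the layer measures are uniformly tight.

Section 2 contains the chain rule and the two textbook facts that we need. The theorem is proved in Section 3. In Section 4, which plays no part in that proof, we deduce that $\sigma^g_r$ is concentrated on the level set and obtain the divergence formula. The origins of the ingredients are discussed in Section 5.

\section{Notation and preliminaries}

Hypotheses \ref{h1} and \ref{h2} are in force from now on. All measures are finite, nonnegative and Borel, and weak convergence means convergence of the integrals of all functions in $C_b(X)$. A family of measures is \emph{uniformly tight} if for each $\eps>0$ there is a compact set $K$ such that $m(X\setminus K)\le\eps$ for all its members $m$. Besides elementary integration theory, we use the following two facts.

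\begin{itemize}
\item[(P)] Prokhorov's Theorem: a uniformly tight sequence of measures on $X$ with bounded total masses has a weakly convergent subsequence \cite[Thm.~8.6.2]{Bo}.
\item[(U)] A measure on $X$ is determined by its Fourier transform \cite[\S7.13]{Bo}. Hence it is determined by its integrals on $C^1_b(X)$, which contains $\cos\langle\cdot,y\rangle$ and $\sin\langle\cdot,y\rangle$ for all $y\in X$.
\end{itemize}

If $\varphi\in C^1_b(X)$ and $h\in C^1_b(\R)$, then $\varphi\,h(g)\in W^{1,p}(X,\nu)$ for each $p>1$, and
\begin{equation}\label{chain}
M(\varphi\,h(g))=h(g)\,M\varphi+\varphi\,h'(g)\,Mg .
\end{equation}
Indeed, take $g_j\in C^1_b(X)$ converging to $g$ in $W^{1,p}(X,\nu)$ and a.e. Formula \eqref{chain} holds for $g_j$ by ordinary calculus. Since $h(g_j)\to h(g)$ and $h'(g_j)\to h'(g)$ boundedly a.e., both $\varphi\,h(g_j)$ and the right hand side converge in $L^p$. As $M_p$ is closed, \eqref{chain} follows.

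Finally, for $V\in D(M_p^*)$ and $\varphi\in W^{1,p}(X,\nu)$ we set
$$L_V\varphi:=\varphi\,M^*V-\langle M\varphi,V\rangle\in L^1(X,\nu).$$

\section{Construction of the surface measures}

We begin with the classical computation. In this section it is needed only for $V=\Psi$.

\begin{Lemma}\label{parts}
Let $p>1$, $V\in D(M_p^*)$ and $\varphi\in C^1_b(X)$. Then for $a<b$
\begin{equation}\label{basic}
\int_{\{a<g\le b\}}\varphi\,\langle Mg,V\rangle\,d\nu=\int_a^b\Big(\int_{\{g>t\}}L_V\varphi\,d\nu\Big)dt .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\eta:\R\to\R$ be continuous with compact support, and let $h(\xi)=\int_{-\infty}^\xi\eta(t)\,dt$. Take $f=\varphi\,h(g)$ in \eqref{dual}. By \eqref{chain} and Fubini's Theorem,
$$\int_X\eta(g)\,\varphi\,\langle Mg,V\rangle\,d\nu=\int_Xh(g)\,L_V\varphi\,d\nu=\int_\R\eta(t)\Big(\int_{\{g>t\}}L_V\varphi\,d\nu\Big)dt .$$
Now let $\eta$ tend pointwise to $\mathbf 1_{(a,b]}$, with $0\le\eta\le\mathbf 1_{[a,b+1]}$, and use dominated convergence.
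\end{proof}

For $V=\Psi$ and $\varphi\in C^1_b(X)$ the lemma reads
\begin{equation}\label{mean}
\int_X\varphi\,dm_{a,b}=\frac1{b-a}\int_a^bq_\varphi(t)\,dt,\qquad\text{where}\quad q_\varphi(t):=\int_{\{g>t\}}L_\Psi\varphi\,d\nu .
\end{equation}
In particular,
\begin{equation}\label{bound}
\Big|\int_X\varphi\,dm_{a,b}\Big|\le\|L_\Psi\varphi\|_{L^1(X,\nu)},\qquad a<b .
\end{equation}
The choice $\varphi\equiv1$ shows that the masses $m_{a,b}(X)$ are bounded. Hence $\nu(\{g=r\})=0$ for all $r$, and so each $q_\varphi$ is continuous, by dominated convergence.

The next proposition is the key step.

\begin{Proposition}\label{tight}
The family $\{m_{a,b}:\,a<b\}$ is uniformly tight.
\end{Proposition}

\begin{proof}
Let $P_n$ be the orthogonal projection onto the span of the first $n$ vectors of an orthonormal basis of $X$, and put
$$A_nx:=\frac1nP_nx+(x-P_nx),\qquad u_n(x):=1-e^{-\|A_nx\|^2}.$$
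Since $\|A_n\|_{\mathcal L(X)}\le1$, we have
$$0\le u_n\le1,\qquad\|\nabla u_n(x)\|\le2\|A_nx\|\,e^{-\|A_nx\|^2}\le1 .$$
Thus $u_n\in C^1_b(X)$ and $|L_\Psi u_n|\le|M^*\Psi|+\|R\|_{\mathcal L(X)}\|\Psi\|\in L^1(X,\nu)$. For each $x$ we have $A_nx\to0$, hence $u_n(x)\to0$ and $\nabla u_n(x)\to0$. By dominated convergence, $\|L_\Psi u_n\|_{L^1(X,\nu)}\to0$.

Fix $\eps>0$. By Markov's inequality and \eqref{bound}, for $k,n\in\N$ and all $a<b$,
$$m_{a,b}\big(\{x:\|A_nx\|>1/k\}\big)\le\frac{\|L_\Psi u_n\|_{L^1(X,\nu)}}{1-e^{-1/k^2}} .$$
For each $k\ge1$ choose $n=n_k$ such that the right hand side is at most $2^{-k}\eps$. Then the closed set
$$K:=\bigcap_{k\ge1}\{x:\|A_{n_k}x\|\le1/k\}$$
satisfies $m_{a,b}(X\setminus K)\le\eps$ for all $a<b$. If $x\in K$, then $\|x-P_{n_k}x\|\le1/k$ and $\|P_{n_k}x\|\le n_k/k$. So, for every $k$, the set $K$ lies within distance $1/k$ of a finite dimensional ball. It is therefore totally bounded, hence compact.
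\end{proof}

We can now prove \cite[Thm.~3.3]{DLT18}. The continuity of $F'_\varphi$ comes with it.

\begin{Theorem}\label{main}
Assume Hypotheses \ref{h1} and \ref{h2}. For each $\varphi\in C_b(X)$ the function $F_\varphi$ is continuously differentiable on $\R$, and for each $r\in\R$ there is a unique finite Borel measure $\sigma^g_r$ on $X$ such that
$$F_\varphi'(r)=\int_X\varphi\,d\sigma^g_r,\qquad\varphi\in C_b(X).$$
Its mass is $\sigma^g_r(X)=F_1'(r)=q_1(r)$, so that $\sigma^g_r\neq0$ exactly when $F_1'(r)>0$.
\end{Theorem}

\begin{proof}
Fix $r$, and let $a_j<b_j$ both tend to $r$. By Proposition \ref{tight} and (P), a subsequence of $(m_{a_j,b_j})$ converges weakly to a measure $\sigma$. By \eqref{mean} and the continuity of $q_\varphi$,
$$\int_X\varphi\,d\sigma=q_\varphi(r),\qquad\varphi\in C^1_b(X).$$
By (U) only one measure has this property; call it $\sigma^g_r$. Thus every sequence $(m_{a_j,b_j})$ as above has a subsequence converging to the same limit $\sigma_r^g$. In view of \eqref{layer}, this means that
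\begin{equation}\label{strict}
\lim_{\substack{a,b\to r\\ a<b}}\frac{F_\varphi(b)-F_\varphi(a)}{b-a}=\int_X\varphi\,d\sigma^g_r,\qquad\varphi\in C_b(X).
\end{equation}
Taking $a=r$ and then $b=r$, we see that $F_\varphi'(r)$ exists and has the stated value. The case $\varphi\equiv1$ gives the mass. Finally, given $\eps>0$, the quotient in \eqref{strict} is within $\eps$ of $F'_\varphi(r)$ for all $a<b$ near $r$. Letting $b\downarrow a$ we get $|F'_\varphi(a)-F'_\varphi(r)|\le\eps$ for $a$ near $r$, so $F_\varphi'$ is continuous.
\end{proof}

\begin{Remark}
If $g$ is continuous, we may take $\varphi=\min\{|g-r|,1\}$. Since $\int_X\varphi\,dm_{r,r+\eps}\le\eps\,m_{r,r+\eps}(X)\to0$ as $\eps\downarrow 0$, the measure $\sigma^g_r$ is concentrated on $\{g=r\}$. For general $g$ one has to choose a version, see Proposition \ref{trace}(ii).
\end{Remark}

\section{Traces and integration by parts}

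By H\"older's inequality, for each $p>1$ there is $K_p$ such that
\begin{equation}\label{Kp}
\sup_{r\in\R}|q_\varphi(r)|\le\|L_\Psi\varphi\|_{L^1(X,\nu)}\le K_p\|\varphi\|_{W^{1,p}},\qquad\varphi\in W^{1,p}(X,\nu),
\end{equation}
where $q_\varphi$ is still defined as in \eqref{mean} and is still continuous. By density, \eqref{mean} holds for all $\varphi\in W^{1,p}(X,\nu)$. Hence $F_\varphi'=q_\varphi$ for these functions too.

\begin{Proposition}\label{trace}
{\rm(i)} Let $r\in\R$ and $1\le s<p$. The natural map $C^1_b(X)\to L^s(X,\sigma^g_r)$ has a unique bounded extension $T_r:W^{1,p}(X,\nu)\to L^s(X,\sigma^g_r)$, and
\begin{equation}\label{tr}
F'_\varphi(r)=\int_XT_r\varphi\,d\sigma^g_r,\qquad\varphi\in W^{1,p}(X,\nu).
\end{equation}
{\rm(ii)} There is a Borel version $g^*$ of $g$ such that $\sigma^g_r(\{g^*\neq r\})=0$ for every $r\in\R$.
\end{Proposition}

\begin{proof}
(i) Since $\sigma^g_r$ is finite, we may assume $s>1$. If $\varphi\in C^1_b(X)$, then $|\varphi|^s\in C^1_b(X)$. Theorem \ref{main}, estimate \eqref{Kp} and H\"older's inequality give
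$$\int_X|\varphi|^s\,d\sigma^g_r=q_{|\varphi|^s}(r)\le K_{p/s}\big\||\varphi|^s\big\|_{W^{1,p/s}}\le sK_{p/s}\|\varphi\|^s_{W^{1,p}} .$$
This yields $T_r$. The two sides of \eqref{tr} are continuous on $W^{1,p}(X,\nu)$ and agree on $C^1_b(X)$, so they are equal.

(ii) Choose $g_j\in C^1_b(X)$ with $\sum_j\|g_j-g\|_{W^{1,2}}<\infty$. Set $g^*=\lim_jg_j$ where this limit exists in $\R$, and $g^*=0$ elsewhere. Then $g_j\to g=g^*$ $\nu$-a.e. For each $r$, part (i) gives $\sum_j\|g_j-T_rg\|_{L^1(X,\sigma^g_r)}<\infty$, so that $g_j\to g^*$ also $\sigma^g_r$-a.e.

Let $h(\xi)=1-e^{-(\xi-r)^2}$. As in the proof of \eqref{chain}, $h(g_j)\to h(g)$ in $W^{1,2}(X,\nu)$. Therefore $T_r(h(g))=h(g^*)$, and by \eqref{tr}
$$\int_Xh(g^*)\,d\sigma^g_r=\lim_{\eps\downarrow0}\int_Xh(g)\,dm_{r,r+\eps}\le\lim_{\eps\downarrow0}\eps^2\,m_{r,r+\eps}(X)=0 .$$
Since $h(r)=0$ and $h>0$ elsewhere, the assertion follows.
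\end{proof}

Lemma \ref{parts} now gives the divergence formula of \cite[Cor.~4.7]{DLT18}.

\begin{Corollary}
Let $1<p<p_1$, $V\in D(M_p^*)$ and $\varphi\in W^{1,p_1}(X,\nu)$. Suppose that $\psi:=\varphi\,\langle Mg,V\rangle$ lies in $W^{1,s}(X,\nu)$ for some $s>1$. Then for every $r\in\R$
$$\int_{\{g<r\}}\langle M\varphi,V\rangle\,d\nu=\int_{\{g<r\}}\varphi\,M^*V\,d\nu+\int_{\{g^*=r\}}T_r\psi\,d\sigma^g_r .$$
If instead $\psi$ has a version in $C_b(X)$, the formula holds with that version in place of $T_r\psi$.
\end{Corollary}

\begin{proof}
Since $p_1'<p'$ and $\|Mg\|$ has finite moments of all orders, $\langle Mg,V\rangle\in L^{p_1'}(X,\nu)$. So \eqref{basic} extends by density to $\varphi\in W^{1,p_1}(X,\nu)$. The level sets of $g$ are $\nu$-negligible, so the inner integral in \eqref{basic} is continuous in $t$. Moreover $\int_XL_V\varphi\,d\nu=0$ by \eqref{dual}. Differentiating \eqref{basic} with respect to $b$, we find
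$$F_\psi'(r)=\int_{\{g>r\}}L_V\varphi\,d\nu=-\int_{\{g<r\}}L_V\varphi\,d\nu .$$
By Theorem \ref{main} and Proposition \ref{trace}, the left hand side is the surface integral in the statement.
\end{proof}

\section{Final remarks and bibliographical notes}

\emph{1. The assumptions.} Section 3 uses Hypotheses \ref{h1} and \ref{h2} for one exponent $p$ only. The form of $\Psi$ does not matter either: any $\Psi\in D(M_p^*)$ with $\langle Mg,\Psi\rangle=1$ a.e.\ will do. Conditions of this kind are used in \cite{BDT} for Gaussian measures. We have not revisited the results of \cite{DLT18} on the positivity of $q_1$, on capacities and on perimeters, nor the verification of the hypotheses in examples.

\medskip

\emph{2. Earlier constructions.} The closest works are \cite{DLT18} and \cite{BM}, and we owe to them the use of weak limits of layer measures. The setting of \cite{BM} is much more general than ours. To our knowledge, compactness is supplied there either by the completeness theorem for Lipschitz test functions quoted in the Introduction, or by an additional assumption, such as the existence of a suitable function with compact sublevel sets.

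The completeness theorem lies deeper than (P): to prove it one has to extract tightness from the mere convergence of integrals, and then apply (P). To use it under Hypothesis \ref{h1} one must also pass from $C^1_b(X)$ to Lipschitz functions. Proposition \ref{tight} replaces both steps.

In the Gaussian case, \cite[Thm.~3.5]{DLT14} treats uniformly continuous $\varphi$. It represents the functional $\varphi\mapsto F'_\varphi(r)$ on an increasing sequence of compact sets, and rules out a loss of mass by Sobolev cutoff functions. Their construction depends on the zero--one law and on the Cameron--Martin space. The same scheme is followed in \cite{BDT}.

\medskip

\emph{3. The ingredients.} Lemma \ref{parts} is the standard density computation of the Malliavin calculus, see \cite[Prop.~2.1.1]{Nu} and \cite[Lemma~3.1]{DLT18}. Building compact sets from functions that tend to zero in a Sobolev norm is the method used by R\"ockner and Schmuland \cite{RS} to prove tightness of capacities, and tight capacities are applied to surface measures in \cite{Pu08}. Exponentials of quadratic forms are the traditional test functions in compactness criteria for measures on Hilbert spaces, see \cite[Ch.~VI]{Pa}. The definition of traces in Section 4 is that of \cite{CL,DLT14,DLT18}. Our contribution is the observation that \eqref{bound}, tested on the functions $u_n$, gives the tightness of the layer measures directly.

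\end{document}
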